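# The Kingman tree length process is a universal limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a neutral population of fixed size $N$ in equilibrium, and follow the total length of the genealogical tree of all $N$ individuals through time. In the Moran model the compensated length converges to the Kingman tree length process. We prove the same limit, in the Skorokhod topology, for the Wright–Fisher model and a large class of Cannings models. This answers the robustness question of Pfaffelhuber, Wakolbinger and Weisshaupt (2011). For models with i.i.d. reproductive weights $X$ of finite mean we determine the exact domain of attraction: convergence holds if and only if $x^2\,\mathbb P(X>x)\,\mathbb E[X^2;X\le x]\to0$. Thus finite variance suffices, whereas convergence of the sample genealogies to Kingman's coalescent does not.

## 1 Introduction and main results

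Cannings models describe neutral populations of constant size $N$ with discrete generations $g\in\mathbb Z$. The offspring numbers $\nu=(\nu_1,\dots,\nu_N)$ of a generation are exchangeable and sum to $N$. Given $\nu$, the children are allotted to the parents uniformly at random. Different generations reproduce independently and with the same law, which may depend on $N$ in any way.

In the discrete-time Moran model, $\nu$ is a random permutation of $(2,0,1,\dots,1)$. In the *model with weight $X$*, where $X>0$ and $\mathbb EX=1$, every generation receives independent copies $X_1,\dots,X_N$ of $X$. Each child then independently picks parent $i$ with probability $W_i=X_i/(X_1+\dots+X_N)$; see [HM22]. The case $X\equiv1$ is the Wright–Fisher model.

Let $c=c_N>0$ and $d_N$ be the probabilities that two, respectively three, given children have the same parent. We measure time in units of $1/c$ generations. Möhle [M00] showed that the genealogies of samples of fixed size converge to Kingman's coalescent exactly when
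$$d_N/c_N\to0.\tag{K}$$

The total length of a genealogical tree governs the number of segregating sites. Pfaffelhuber, Wakolbinger and Weisshaupt [PWW11] studied its evolution in the continuous-time Moran model. They proved that the length of the tree of the whole population, minus $2\log N$, converges in law in the Skorokhod space $\mathbb D$ of càdlàg functions on $\mathbb R$. The limit $\mathfrak L$ is the *Kingman tree length process*. It is stationary, and $\mathfrak L_t/2$ is standard Gumbel, so $\mathbb E\mathfrak L_t=2\gamma$ with Euler's constant $\gamma$. For evolving coalescents with multiple mergers see [S12] and [KSW14].

The introduction of [PWW11] asks whether $\mathfrak L$ is a semimartingale, which Dahmer, Knobloch and Wakolbinger [DKW14] answered in the negative. It also asks whether $\mathfrak L$ is the limit for a large class of Cannings models with short-tailed offspring distributions. This second question is our subject.

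Invariance principles for Cannings genealogies are known in the Gromov–Prohorov metric [G16] and for contour functions [LWZ25], but the compensated length is not continuous in these topologies. Wright–Fisher genealogies have at most one binary merger per generation, with high probability, for samples of size $N^{1/3-\varepsilon}$ [MV18]. This is far from true for the whole population. To our knowledge, even the Gumbel limit at a fixed time is new for the Wright–Fisher model.

Let $A_{g,r}$ be the number of ancestors that generation $g$ has in generation $g-r$. The tree length and its compensated version are
$$L_g=c\sum_{r\ge0}A_{g,r}\mathbf 1_{\{A_{g,r}\ge2\}},\qquad \mathfrak L^N_t=L_{\lfloor t/c\rfloor}-\mathbb EL_0+2\gamma .$$

Our approach is to measure the effect of a single generation on the length. Draw the children of one generation one by one without replacement, and let $F(n)$ be the number of distinct parents of the first $n$. Put
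$$f(n)=\mathbb EF(n),\qquad m(n)=n-f(n),\qquad \tau(n)=\frac{cn}{m(n)}\quad(n\ge2).$$
Up to a factor of 2, $\tau(n)$ is the expected length that an $n$-th leaf adds to the tree (Lemma 1).

Let $\mathcal E$ be the $\sigma$-field generated by $\nu$. In a model with weights we may instead let it be generated by the weights. In these two cases $\bar F(n)=\mathbb E[F(n)\mid\mathcal E]$ equals
$$\sum_i\Big(1-\tbinom{N-\nu_i}{n}\big/\tbinom Nn\Big)\qquad\text{and}\qquad\sum_i\big(1-(1-W_i)^n\big),$$
respectively. Set
$$Z(n)=\tau(n)\,|\bar F(n)-f(n)|,\qquad Z(1)=0.$$
This measures how much one generation shifts the length of a tree that enters it with $n$ lineages.

Let $v_r$ be the smallest median of $A_{0,r}$, so that $v_0=N$. A generation for which $Z(v_r)$ is not small leaves a mark on the tree length $r$ generations later. Under (K) this mark fades within a vanishing time, because a bounded number of lineages hardly notices that generation. The result is a spike, which Skorokhod convergence does not tolerate.

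We use two regularity assumptions, with constants independent of $N$, and a condition that excludes spikes.

**(H1)** There are $C$ and exponents $\alpha\le2\le\kappa<3(\alpha-1)$ such that $m(n)\ge cn^\alpha/C$ and $\operatorname{Var}F(n)\le Ccn^\kappa$ for $2\le n\le N$.

**(H2)** There are $C$ and $q$ such that $\mathbb P(\max_nZ(n)>x)\le Ccx^{-q}$ for $0<x\le1$.

**(H3)** For every $\varepsilon>0$, $\ \mathbb P(\max_rZ(v_r)>\varepsilon)=o(c)$.

For orientation, the Moran model has $\alpha=\kappa=2$, and the variance bound with $\kappa=3$ holds in every model.

**Theorem 1.** *Assume (K) and (H1).*

*(a) The finite-dimensional distributions of $\mathfrak L^N$ converge to those of $\mathfrak L$.*

*(b) If (H2) and (H3) hold, then $\mathfrak L^N\to\mathfrak L$ in law in $\mathbb D$.*

*(c) If (H3) fails, then no choice of constants $b_N$ makes $(\mathfrak L^N-b_N)$ tight in $\mathbb D$.*

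We do not have a criterion for arbitrary Cannings models that violate (H1) or (H2). For models with weights, however, no side condition is needed.

**Theorem 2.** *Consider the model with weight $X$ and put $V(x)=\mathbb E[X^2;X\le x]$. Then $\mathfrak L^N\to\mathfrak L$ in law in $\mathbb D$ if and only if*
$$x^2\,\mathbb P(X>x)\cdot V(x)\to0\qquad(x\to\infty).\tag{1}$$
*If (1) fails, no choice of constants $b_N$ makes $(\mathfrak L^N-b_N)$ tight. The finite-dimensional distributions converge to those of $\mathfrak L$ whenever $x^2\,\mathbb P(X>x)/V(x)\to0$.*

Condition (1) holds if $\mathbb EX^2<\infty$, and in particular in the Wright–Fisher model. If $\mathbb P(X>x)\sim\text{const}\cdot x^{-2}(\log x)^{-\beta}$, the genealogy converges to Kingman's coalescent for every real $\beta$. The tree length process converges in $\mathbb D$ precisely for $\beta>1/2$.

For short-tailed offspring distributions Theorem 1 gives a simple test. Write $U_b=\sum_i(\nu_i-b)_+$.

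**Corollary.** *Suppose that $\operatorname{Var}\nu_1=O(\mathbb P(\nu_1=0))$ and that, for some $p\ge2$,*
$$\max_{b\in\mathbb N}\mathbb E|U_b-\mathbb EU_b|^p=o(N^pc).\tag{2}$$
*Then $\mathfrak L^N\to\mathfrak L$ in law in $\mathbb D$. This applies to the Moran model. It also applies when $\nu$ consists of i.i.d. variables of mean 1, finite positive variance and span 1, conditioned to sum to $N$.*

Short tails alone are not enough. Let $N$ be even, and modify the Moran model so that, with probability $N^{-2}$, half of the individuals have two children each. Then $\nu_i\le2$, $d_N=0$, $c\sim2/N^2$, $m(n)=\binom n2c$ and $\operatorname{Var}F(n)\le Ccn^2$. So the finite-dimensional distributions converge. But $Z(N)\to1$ in the exceptional generations, so there is no convergence in $\mathbb D$.

The main step in the proof of Theorem 1 shows that the recent past has no influence on the compensated length, simultaneously at all times. Put
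$$M_{g,r}=\mathbb E[L_g\mid A_{g,0},\dots,A_{g,r}]-\mathbb EL_g .$$

**Proposition 1.** *Under (K) and (H1)–(H3), for all $T,\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_{N\to\infty}\mathbb P\Big(\max_{|g|\le T/c}\ \max_{r\le\delta/c}|M_{g,r}|>\varepsilon\Big)=0.$$

We use the look-down ordering of Donnelly and Kurtz [DK99] and, as in [PWW11], cut the tree into a recent and an old part. The quantity $m(n)/c$ is the discrete counterpart of the rate of decrease of a $\Lambda$-coalescent. Its use in hitting time and martingale estimates goes back to [S00], [BBL10] and [DiK19].

## 2 The look-down process

Throughout, $N$ is large, $C$ is a constant independent of $N$ that may change from line to line, and $[t]=\lfloor t/c\rfloor$.

Fix a generation and order its members by their labels. Order each earlier generation recursively: first come the parents, in the order of their first children, and then the childless individuals. The rank of an individual is its *level*.

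Let $F_g(n)$ be the number of parents of the lowest $n$ levels of generation $g$. These parents occupy the lowest $F_g(n)$ levels of generation $g-1$. The allotment of generation $g$ to its parents is exchangeable and independent of the later reproduction, which determines the order of generation $g$. Hence the $F_g$ are independent copies of $F$. As the fixed generation was arbitrary, we may assume that
$$A_{g,r}=\Phi_{g-r,g}(N),\qquad \Phi_{s,g}=F_{s+1}\circ\dots\circ F_g,$$
where $(F_g)_{g\in\mathbb Z}$ is i.i.d. and each $F_g$ comes with its own copy of $\mathcal E$. A subscript $g$ always marks the copy belonging to $F_g$. Note that $F(1)=1$ and that $F$ has increments in $\{0,1\}$.

Put $\phi(n)=n\mathbf 1_{\{n\ge2\}}$ and
$$L_g(n)=c\sum_{r\ge0}\phi(\Phi_{g-r,g}(n)),\qquad \ell(n)=\mathbb EL_0(n),\qquad G_g(n)=L_g(n)-\ell(n).$$
Extend $\ell$ to $[1,N]$ by linear interpolation. Define
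$$Y(n)=\tau(n)|F(n)-f(n)|,\qquad I(n)=\ell(F(n))-\ell(f(n)),\qquad J(n)=I(n)-\mathbb EI(n),$$
all equal to zero for $n=1$.

Since $L_g(n)=c\phi(n)+L_{g-1}(F_g(n))$, we have $\mathbb E\ell(F(n))=\ell(n)-c\phi(n)$. By iteration,
$$G_g(n)=M_{g,r}(n)+G_{g-r}(\Phi_{g-r,g}(n)),\qquad M_{g,r}(n):=\sum_{u=0}^{r-1}J_{g-u}(\Phi_{g-u,g}(n)).\tag{3}$$
Here $M_{g,r}(n)$ is a martingale in $r$, and
$$M_{g,r}(N)=c\sum_{u<r}\phi(A_{g,u})+\ell(A_{g,r})-\ell(N)=M_{g,r}.\tag{4}$$

The first three lemmas hold in every Cannings model.

**Lemma 1.** *(i) $\tau(n)$ is nonincreasing, $(n-1)\tau(n)$ is nondecreasing, and $\max\{c,\frac2{n-1}\}\le\tau(n)\le2$.*

*(ii) $\ell$ is concave, and $\tau(n)/2\le\ell(n)-\ell(n-1)\le\tau(n)$.*

*(iii) $Y(n)/2\le|I(n)|\le44(1+\log n)Y(n)$. If $Y(n)\le1/3$, then $|I(n)|\le22Y(n)$.*

*(iv) If $|\ell(n)-\ell(n')|\le\varepsilon\le1/2$, then $n\ge n'/2$ and $Z(n)\le2Z(n')+4\varepsilon$.*

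*Proof.* (i) The difference $\psi_n=m(n)-m(n-1)$ is the probability that a given member of an $n$-sample has a sibling in the sample. It increases with $n$, so $m$ is convex and $m(n)/n$ increases. At most $2(n-F(n))$ members of the sample have a sibling in it, so $n\psi_n\le2m(n)$. This says that $m(n)/(n(n-1))$ decreases. The bounds follow from $m(2)=c$ and $m(n)\le n$.

(ii) Let $E_{r,n}$ be the event that, $r$ generations back, individual 1 does not share its ancestor with any of $2,\dots,n$. Let $E'_{r,n}$ be the event that, in addition, $2,\dots,n$ all have the same ancestor there. Then
$$\ell(n)-\ell(n-1)=c\sum_{r\ge0}\big(\mathbb P(E_{r,n})+\mathbb P(E'_{r,n})\big).$$
Both events decrease in $n$, which gives concavity. As $\mathbb P(E_{r,n})\ge(1-\psi_n)^r$, the increment is at least $c/\psi_n\ge\tau(n)/2$. By concavity,
$$cn=\mathbb E[\ell(n)-\ell(F(n))]\ge(\ell(n)-\ell(n-1))\,m(n),$$
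which is the upper bound.

(iii) The lower bound follows from (ii). Write $f=f(n)$ and $k=2\vee\lceil f/2\rceil$. We claim that $\tau(k)\le22\tau(n)$. If $8k\ge n$, then (i) gives $\tau(k)\le16\tau(n)$. Otherwise $f(8k)\le f\le2k$, so $m(8k)\ge6k$ and
$$\tau(k)\le16\tau(8k)\le64c/3\le22\tau(n).$$
By (ii), it follows that $|I(n)|\le22Y(n)$ whenever $F(n)\ge f/2$.

If $F(n)<f/2$, then (i) and (ii) give
$$|I(n)|\le\ell(\lceil f\rceil)\le(\lceil f\rceil-1)\,\tau(\lceil f\rceil)(1+\log n)\le22f\tau(n)(1+\log n),$$
and $f\tau(n)\le2Y(n)$.

Finally, let $n_i$ be the number of sampled children of parent $i$. The Cauchy–Schwarz inequality gives
$$n^2\le f\cdot\mathbb E\sum_in_i^2=f\cdot(n+n(n-1)c).$$
Hence $f\tau(n)\ge\max\{nc,2\}/(1+nc)\ge2/3$, so $Y(n)\le1/3$ implies $F(n)\ge f/2$.

(iv) As $\ell(2)-\ell(1)=2$, we may assume $n,n'\ge2$. Let $k$ be the larger and $k'$ the smaller of the two. Then
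$$\varepsilon\ge(k-k')\tau(k)/2\ge(k-k')/(k-1).$$
Hence $k'-1\ge(k-1)/2$ and $\tau(k)\le\tau(k')\le2\tau(k)$. The function $\bar F-f$ is 1-Lipschitz, so
$$Z(n)\le2Z(n')+2\tau(k)(k-k')\le2Z(n')+4\varepsilon.\qquad\square$$

**Lemma 2.** *We have $\mathbb P(|F(n)-\bar F(n)|>n^{3/5})\le Ccn^{-2}$ and $\mathbb E(F(n)-\bar F(n))^2\le Ccn^{13/5}$.*

*Proof.* Let $\pi=2-\bar F(2)$ be the conditional probability that two children are siblings, so that $\mathbb E\pi=c$.

Condition on $\mathcal E$. Transposing two children, or resampling one parent in a model with weights, changes $F(n)$ by at most 1. So the Doob martingale of $F(n)$ along the $n$ draws has increments bounded by 1. By Azuma's inequality, the event $\mathcal B=\{|F(n)-\bar F(n)|>n^{3/5}\}$ has conditional probability at most $Cn^{-4}$. The same is true if we also condition on any two of the draws.

If $F(n)<n$, two sampled children are siblings. Therefore
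$$\mathbb P(\mathcal B,\,F(n)<n\mid\mathcal E)\le\tbinom n2\pi\cdot Cn^{-4}.$$
On $\mathcal B\cap\{F(n)=n\}$ we have $1\le n-\bar F(n)\le\binom n2\pi$, so this event obeys the same bound. Taking expectations proves the first claim. The second follows from the first and from $\mathbb E|F(n)-\bar F(n)|\le2m(n)\le cn^2$. $\square$

**Lemma 3.** *Suppose that $\mathbb P(\max_{u\le r}|M_{0,u}|>\varepsilon)<1/2$. Then $\max_{u\le r}|M_{g,u}|\le\varepsilon$ implies $|\ell(A_{g,r})-\ell(v_r)|\le4\varepsilon$.*

*Proof.* Take two possible paths $(x_u)$ and $(x'_u)$ of the ancestor count. Define $M_u$ and $M'_u$ from them by (4), and suppose that both are bounded in absolute value by $\varepsilon$ for $u\le r$. Put $w_u=\ell(x_u)-\ell(x'_u)$.

Both $c\phi$ and $\ell-c\phi=\mathbb E\ell(F(\cdot))$ are nondecreasing. Hence
$$w_{u+1}=\theta_uw_u+(M-M')_{u+1}-(M-M')_u\quad\text{for some }\theta_u\in[0,1].$$
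Thus $w_r$ is a sum of the increments of $M-M'$ with monotone coefficients in $[0,1]$. Summation by parts gives $|w_r|\le4\varepsilon$.

By the assumption and the definition of a median, the second path can be chosen with $x'_r\le v_r$. It can also be chosen with $x'_r\ge v_r$. $\square$

Under (H1) put $a=\alpha-1\in(2/3,1]$, and fix $\lambda$ with $\kappa-2a<\lambda<a$. Note that $\lambda>0$.

**Lemma 4.** *Assume (H1). For $2\le n\le N$, $K\ge2$, $x\ge1$ and $rc\le1$,*
$$\tau(n)\le Cn^{-a},\qquad c\le CN^{-a},\qquad \mathbb EY(n)^2+\mathbb EI(n)^2\le Ccn^\lambda,\tag{5}$$
$$\mathbb P\Big(\max_{k\ge K}|Y(k)-Z(k)|>C_1K^{-1/15}\Big)\le Cc/K\quad\text{for a constant }C_1,\tag{6}$$
$$\mathbb P(A_{0,r}>x)\le2\exp(-rc\,x^a/C),\tag{7}$$
$$\mathbb E\max_{u\le r}M_{0,u}(n)^2\le C(rc)^{1-\lambda/a}.\tag{8}$$

*Proof.* The bounds (5) follow from (H1), from $c\le\tau(N)$ and from Lemma 1(iii). Lemma 2 gives (6), because $\tau(k)k^{3/5}\le C_1k^{-1/15}$.

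For (7), let $1\le k<N$ and let $R$ be the first $r$ with $A_{0,r}\le k$. The function $h(j)=\sum_{i=1}^j1/m(i\vee(k+1))$ has nonincreasing increments, so $\mathbb E[h(j)-h(F(j))]\ge1$ for $j>k$. Hence
$$1\le\mathbb ER\le h(N)\le Ck^{-a}/c.$$
Thus $\mathbb P(A_{0,r_0}>k)\le1/2$ for some $r_0\le Ck^{-a}/c$. By monotonicity and independence of the maps, $\mathbb P(A_{0,jr_0}>k)\le2^{-j}$. This proves (7).

By (7), $\mathbb EA_{0,u}^\lambda\le C(uc)^{-\lambda/a}$ for $1\le u\le r$. By (5), $A_{0,0}^\lambda\le Cc^{-\lambda/a}$. Doob's inequality bounds the left side of (8) by $Cc\sum_{u<r}\mathbb EA_{0,u}^\lambda$, and (8) follows. $\square$

We now connect the maps $F_g$ with the infinite look-down graph of the Moran model. In that graph lines are born at level $k\ge2$ at rate $k-1$. Such a birth acts on the number of ancestors by $\chi_k(n)=n-\mathbf 1_{\{n\ge k\}}$.

Let $\Phi^\infty_{s,t}(n)$, for $n\le\infty$, be the number of ancestors at time $s$ of the lowest $n$ levels at time $t$. Let $G^\infty_t(n)$ be the tree length of the lowest $n$ levels at time $t$, minus its mean $2\sum_{j<n}1/j$. We use two known facts.

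- By [PWW11, Proposition 3.2], $G^\infty(n)+2\gamma$ converges in probability in $\mathbb D$ to a version of $\mathfrak L$. Being stationary, $\mathfrak L$ has no fixed jump times, so the convergence also holds at each fixed time.
- By [DKW14, Proposition 1], the death times of the lines born at levels $2,3,\dots$ form independent Poisson processes. For $t>s$, the finite number $\Phi^\infty_{s,t}(\infty)$ counts the lines alive at both times. As a function of $t$ it therefore decreases by unit jumps, and almost surely does not jump at a given time.

**Lemma 5.** *Assume (K) and (H1).*

*(i) The models can be coupled with the infinite look-down graph so that, for all $s<t$ and $n$, in probability,*
$$G_{[s]}(n)\to G^\infty_s(n),\qquad\Phi_{[s],[t]}(n)\to\Phi^\infty_{s,t}(n),\qquad\Phi_{[s],[t]}(N)\to\Phi^\infty_{s,t}(\infty).$$

*(ii) The conditional sibling probability $\pi=2-\bar F(2)$ satisfies $\mathbb E\pi^2=o(c)$.*

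*(iii) For all $K$ and $T$, $\ \lim_{\delta\to0}\limsup_N\mathbb P(\min_{|g|\le T/c}A_{g,[\delta]}\le K)=0$.*

*(iv) For all $\varepsilon>0$, $\ \lim_{K\to\infty}\limsup_N\max_{K\le n\le N}\mathbb P(|G_0(n)-G_0(N)|>\varepsilon)=0$.*

*Proof.* By [M00], (K) implies that two given disjoint pairs are both sibling pairs with probability $o(c)$. So for fixed $K$ and $2\le k\le K$, the restriction of $F$ to $\{1,\dots,K\}$ equals $\chi_k$ with probability $(k-1)c+o(c)$. Moreover, $\mathbb P(F(K)\le K-2)=o(c)$.

(i) Consider the times $cg$ at which this restriction of $F_g$ is not the identity, marked by the restriction. Jointly for all $K$, these point processes converge in law to those of the look-down graph. By Skorokhod's representation we may assume almost sure convergence.

This gives the second limit and the convergence of $L_{[s]}(n)$. The latter is at most $n$ times the sum of the pairwise coalescence times, and so is bounded in $L^2$. Its mean therefore converges too, which gives the first limit.

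For the third limit, let $0<h<t-s$. On the event $\{\Phi_{[t-h],[t]}(N)\le K\}$,
$$\Phi_{[s],[t]}(K)\le\Phi_{[s],[t]}(N)\le\Phi_{[s],[t-h]}(K).$$
Now let $N\to\infty$, then $K\to\infty$ using (7), and finally $h\to0$.

(ii) Given $\mathcal E$, two disjoint pairs are both sibling pairs with probability $\pi^2$ in the case of weights. In the case $\mathcal E=\sigma(\nu)$ this probability is at least $\pi(\pi-\frac4{N-1})$, because removing two children destroys at most $4N$ ordered sibling pairs. Take expectations.

(iii) If $A_{g,[\delta]}\le K$, then among the generations $s\in(g-[\delta],g]$ either one has $F_s(K+2)\le K$, or two have $F_s(K+2)=K+1$. The probability that this happens for some $|g|\le T/c$ is at most $o(1)+C(T+1)K^4\delta$.

(iv) Let $r=-[-\delta]$. On the event $\{\Phi_{-r,0}(K)=\Phi_{-r,0}(N)\}$, identity (3) gives
$$G_0(n)-G_0(N)=M_{0,r}(n)-M_{0,r}(N)\qquad\text{for all }n\ge K.$$
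By (i), the probability of this event tends to 1 as $N\to\infty$ and then $K\to\infty$. Apply (8) and let $\delta\to0$. $\square$

## 3 Proof of Theorem 1

We first prove Proposition 1. We need Freedman's inequality [F75]: if a martingale starts at 0, has increments bounded by $b$ and has predictable quadratic variation at most $w$, then its absolute value ever exceeds $y$ with probability at most $2\exp(-y^2/(2w+2by))$.

*Proof of Proposition 1.* Let $\delta\le1/4$ and $\mathcal W=\{s\in\mathbb Z:|s|\le(T+1)/c\}$. Constants may depend on $T$.

Put $\Gamma=\max_nY(n)$. After enlarging $q$ to at least 32, we have
$$\mathbb P(\Gamma>x)\le Ccx^{-q},\qquad0<x\le1.\tag{9}$$
Indeed, take $K=2\vee\lceil(2C_1/x)^{15}\rceil$. The levels $n\ge K$ are covered by (H2) and (6). By (5) and Chebyshev's inequality, the levels $n<K$ contribute at most $CcK^2x^{-2}$.

*Step 1: dyadic blocks.* Choose $\sigma\in(1/a,1/\lambda)$, and then $\rho>0$ with
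$$2\rho\le1-\sigma\lambda,\qquad(2q+1)\rho\le1.$$
Put $t_i=2^ic$. Given $g$, let $s_0=g$ and $s_i=2^i(\lfloor g/2^i\rfloor-1)$ for $i\ge1$. Then $s_i$ is a multiple of $2^i$, and $2^i\le g-s_i<2^{i+1}$ for $i\ge1$.

We call $(s_{i+1},s_i]$ the *$i$-th block of $g$*. Its members $s$ satisfy $0\le g-s<2^{i+2}$. Only blocks with $t_i\le\delta$ contribute to $M_{g,r}$ for $r\le\delta/c$, and we consider only these $i$.

The number of lineages entering the $i$-th block is $\Phi_{s_i,g}(N)$. For $i=0$ it equals $N\le t_0^{-\sigma}$, by (5). For $i\ge1$ it is at most $\Phi_{s_i,s_i+2^i}(N)$. There are at most $C/t_i$ multiples of $2^i$ in $\mathcal W$. So by (7),
$$\Phi_{s_i,g}(N)\le t_i^{-\sigma}\quad\text{for all }|g|\le T/c\text{ and all }i,\tag{10}$$
except with probability at most $C\sum_it_i^{-1}\exp(-t_i^{1-\sigma a}/C)$. This bound tends to 0 with $\delta$, uniformly in $N$.

*Step 2: small generations.* Call a member $s$ of the $i$-th block of $g$ *large for $g$* if $\Gamma_s>t_i^\rho$. Take $\delta$ so small that $\delta^\rho\le1/3$. Write
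$$J(n)=\hat J^i(n)+I(n)\mathbf 1_{\{\Gamma>t_i^\rho\}}-\mathbb E[I(n);\Gamma>t_i^\rho],\tag{11}$$
where $\hat J^i(n)$ is $I(n)\mathbf 1_{\{\Gamma\le t_i^\rho\}}$ minus its mean.

For a multiple $s\in\mathcal W$ of $2^i$ and for $n\le t_i^{-\sigma}$, consider the martingale
$$\sum_{u<k}\hat J^i_{s-u}(\Phi_{s-u,s}(n)),\qquad k\le2^{i+2}.$$
By Lemma 1(iii) its increments are bounded by $44t_i^\rho$. By (5) its predictable quadratic variation is at most $Ct_i^{1-\sigma\lambda}\le Ct_i^{2\rho}$. By Freedman's inequality all these martingales stay within $t_i^{\rho/2}$ of zero, except with probability at most
$$C\sum_it_i^{-1-\sigma}\exp(-t_i^{-\rho/2}/C).$$
This also tends to 0 with $\delta$, uniformly in $N$.

On the event (10), the Cauchy–Schwarz inequality with (5) and (9) bounds the sum over the $i$-th block of the absolute values of the last term in (11) by
$$Ct_i^{1-\sigma\lambda/2-\rho q/2}\le Ct_i^{1/4}.$$
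We sum over the blocks. Outside the exceptional events, for all $|g|\le T/c$ and $r\le\delta/c$,
$$\Big|M_{g,r}-\sum_{u<r:\ g-u\text{ large for }g}I_{g-u}(A_{g,u})\Big|\le C\delta^{\rho/2}.\tag{12}$$

*Step 3: large generations are isolated.* Fix $\varepsilon\le1/57$ and $\eta=2^{-k_0}\le\varepsilon/88$. By (9), the probability that $\mathcal W$ contains two generations with $\Gamma>2^{-k-1}$ at distance at most $4\cdot2^{-k/\rho}/c$ is at most
$$C2^{2qk-k/\rho}\le C2^{-k}.$$
We exclude these events for all $k\ge k_0$, at cost $C\eta$. At cost $C\delta\eta^{-2q}$ we also exclude that two generations in $\mathcal W$ with $\Gamma>\eta$ lie within distance $\delta/c$.

If $s$ is large for $g$ and $2^{-k-1}<\Gamma_s\le2^{-k}$, then $0\le g-s<4\cdot2^{-k/\rho}/c$. So for each $g$ and each $k\ge k_0$ there is at most one such $s$. By Lemma 1(iii), these generations together contribute at most $44\eta\le\varepsilon/2$ to the sum in (12).

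For each $g$ there is at most one $u<\delta/c$ with $\Gamma_{g-u}>\eta$. For small $\delta$ and $r\le\delta/c$ we conclude that
$$|M_{g,r}|\le\varepsilon\quad(r\le u),\qquad |M_{g,r}|\le\varepsilon+|I_{g-u}(A_{g,u})|\quad(r>u).\tag{13}$$
If there is no such $u$, the first bound holds for all $r\le\delta/c$.

*Step 4: the remaining generation.* Choose $K$ with $C_1K^{-1/15}\le\varepsilon$. We exclude three more events.

- Some $s\in\mathcal W$ has $|Y_s(n)-Z_s(n)|>\varepsilon$ for some $n\ge K$. By (6) this has probability at most $C/K$.
- Some $s\in\mathcal W$ has $\max_rZ_s(v_r)>\varepsilon$. By (H3) this has probability $o(1)$.
- Some $|g|\le T/c$ has $A_{g,[\delta]}\le K$. This is covered by Lemma 5(iii).

For small $\delta$, (8) shows that Lemma 3 applies. The first bound in (13) then gives $|\ell(A_{g,u})-\ell(v_u)|\le4\varepsilon$. By Lemma 1(iv), $Z_{g-u}(A_{g,u})\le18\varepsilon$, and hence $Y_{g-u}(A_{g,u})\le19\varepsilon\le1/3$. Now Lemma 1(iii) and (13) give $|M_{g,r}|\le419\varepsilon$ for all $|g|\le T/c$ and $r\le\delta/c$.

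After letting $N\to\infty$ and $\delta\to0$, the excluded events have total probability at most $C\eta+C/K$. This can be made arbitrarily small. $\square$

*Proof of Theorem 1(a).* Use the coupling of Lemma 5. For small $\delta>0$ put $s(t)=\delta(\lfloor t/\delta\rfloor-1)$ and
$$B^{N,\delta}_t=G_{[s(t)]}\big(\Phi_{[s(t)],[t]}(N)\big),\qquad B^\delta_t=G^\infty_{s(t)}\big(\Phi^\infty_{s(t),t}(\infty)\big).$$
By Lemma 5(i), $B^{N,\delta}_t\to B^\delta_t$ in probability. By (3),
$$\mathfrak L^N_t-2\gamma-B^{N,\delta}_t=M_{[t],r},\qquad r=[t]-[s(t)]\le3\delta/c.\tag{14}$$
By (8) this has second moment at most $C\delta^{1-\lambda/a}$.

For fixed $n$, (3), (8), Lemma 5(i) and Fatou's lemma give the same bound for $G^\infty_t(n)-G^\infty_{s(t)}(\Phi^\infty_{s(t),t}(n))$. Letting $n\to\infty$ gives it for $\mathfrak L_t-2\gamma-B^\delta_t$. Since $\delta$ is arbitrary, $\mathfrak L^N_t\to\mathfrak L_t$ in probability for every $t$. $\square$

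*Proof of Theorem 1(b).* On $[j\delta,(j+1)\delta]$ the function $t\mapsto\Phi_{[(j-1)\delta],[t]}(N)$ is nonincreasing and integer-valued. At every fixed $t$ it converges in probability to $\Phi^\infty_{(j-1)\delta,t}(\infty)$. This limit has finitely many jumps, all of size one and none at the endpoints.

Hence, with probability tending to one, the two functions run through the same values, and their jump times converge. With Lemma 5(i) it follows that $B^{N,\delta}\to B^\delta$ in probability in $\mathbb D$.

By (14) and Proposition 1, $\mathfrak L^N-2\gamma$ is approximated in probability, uniformly on compact intervals, by these tight sequences as $\delta\to0$. A uniform perturbation of size $\varepsilon$ changes the Skorokhod modulus by at most $2\varepsilon$. So $(\mathfrak L^N)$ is tight, and (a) identifies the limit. $\square$

*Proof of Theorem 1(c).* Along a subsequence, $\mathbb P(\max_rZ(v_r)>\varepsilon)\ge\theta c$ for some $\varepsilon,\theta>0$. Using independent coins, choose events
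$$\Omega_g\subset\{\max_rZ_g(v_r)>\varepsilon\}$$
of probability exactly $\theta c$. On $\Omega_0$ let $R$ be the smallest $r$ with $Z_0(v_r)>\varepsilon$.

We work under $\mathbb P^*=\mathbb P(\cdot\mid\Omega_0)$, with limits taken in $\mathbb P^*$-probability. The conditioning does not affect the maps $F_g$ with $g\ne0$.

By Lemma 5(ii), $\mathbb E^*\pi_0\le(\mathbb E\pi^2/(\theta c))^{1/2}\to0$. So for each fixed $n$,
$$\mathbb P^*(F_0(n)=n)\to1\qquad\text{and}\qquad Z_0(n)\le n^2(\pi_0+c)\to0.\tag{15}$$
Hence $v_R\to\infty$. The sequence $v_r$ is nonincreasing, and by (7) $v_{[\delta]}$ is bounded for fixed $\delta$. Therefore $Rc\to0$.

For $k\ge0$, identity (3) gives
$$L_k-L_{-1}=M_{k,k}+J_0(A_{k,k})+\big(G_{-1}(F_0(A_{k,k}))-G_{-1}(N)\big).\tag{16}$$
The function $G_{-1}$ is independent of $R$, $F_0$ and the $A_{k,k}$.

First take $k=R$. By (8), $\max_{u\le R}|M_{R,u}|\to0$, so Lemma 3 gives $\ell(A_{R,R})-\ell(v_R)\to0$. By Lemma 1(iv),
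$$A_{R,R}\to\infty\qquad\text{and}\qquad Z_0(A_{R,R})\ge\varepsilon/2-o(1).$$
The event in (6) has $\mathbb P^*$-probability at most $C/(\theta K)$, so $Y_0(A_{R,R})$ obeys the same lower bound. Also, $\max_n|\mathbb EI(n)|\le(CcN^\lambda)^{1/2}\to0$ by (5). Lemma 1(iii) now gives $|J_0(A_{R,R})|\ge\varepsilon/4-o(1)$. The bracket in (16) tends to 0 by (15) and Lemma 5(iv). Thus
$$\mathbb P^*(|L_R-L_{-1}|>\varepsilon/5)\to1.$$

Next take $k=[\delta]$. For fixed $\delta$, $A_{k,k}$ is tight by (7). As $J_0(n)=c\phi(n)$ when $F_0(n)=n$, (15) gives $J_0(A_{k,k})\to0$. The other two terms in (16) are controlled by (8), (15) and Lemma 5(iii),(iv). Hence
$$\lim_{\delta\to0}\limsup_N\mathbb P^*(|L_{[\delta]}-L_{-1}|>\varepsilon/10)=0.$$

Say that there is a *spike at $g$* if, for some $0\le r\le[\delta]$, the value $L_{g+r}$ differs by at least $\varepsilon/10$ from both $L_{g-1}$ and $L_{g+[\delta]}$. By stationarity, the probability of a spike at some $1\le g\le1/c$ is at least
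$$1-(1-\theta c)^{\lfloor1/c\rfloor}-\theta\,\mathbb P^*(\text{no spike at }0).$$
As $N\to\infty$ and then $\delta\to0$, this bound tends to $1-e^{-\theta}>0$. Tightness in $\mathbb D$ would force the probability of a spike to tend to 0 [B99, Theorem 12.4]. Subtracting constants does not affect spikes. $\square$

*Proof of the Corollary.* We have $c=\operatorname{Var}\nu_1/(N-1)$ and $m(N)=N\mathbb P(\nu_1=0)$. So $(N-1)\tau(N)$ is bounded. Lemma 1(i) gives $n\tau(n)\le C$, which is the first bound of (H1) with $\alpha=2$.

Order the members of each family by age. Then $n-F(n)$ counts the sampled children who have an older sibling in the sample. A child with $j$ older siblings is counted with probability $\frac nNw_n(j)$, where $0=w_n(0)\le w_n(1)\le\dots\le1$. Exactly $U_b$ children have at least $b$ older siblings. Hence
$$f(n)-\bar F(n)=\frac nN\sum_{b\ge1}\big(w_n(b)-w_n(b-1)\big)(U_b-\mathbb EU_b).\tag{17}$$
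By (2), $\mathbb E|\bar F(n)-f(n)|^p\le Ccn^p$. The first absolute moment is at most $2m(n)\le cn^2$. Hölder's inequality gives $\operatorname{Var}\bar F(n)\le Ccn^{3-1/(p-1)}$. With Lemma 2 this proves (H1).

Put $\Delta=\max_b|U_b-\mathbb EU_b|/N$. By (17), $\max_nZ(n)\le C\Delta$. For $x\le1$, group the indices $b\le N$ by the value of $\lfloor\mathbb EU_b/(xN)\rfloor$. This yields at most $2/x$ intervals. Since $U_b$ is monotone in $b$, the event $\Delta>2x$ forces $|U_b-\mathbb EU_b|>xN$ at an endpoint of one of them. So, uniformly in $x$,
$$\mathbb P(\Delta>2x)\le o(c)\,x^{-p-1}.$$
This proves (H2) and (H3).

For $b=\lceil\varepsilon N\rceil$ we have $\mathbb EU_b\le N\operatorname{Var}\nu_1/b=O(1)$. Hence $\mathbb P(\max_i\nu_i>2\varepsilon N)\le\mathbb P(\Delta>\varepsilon/2)=o(c)$. So $d_N\le3\varepsilon c+o(c)$, which proves (K). Theorem 1(b) now applies.

In the Moran model $\operatorname{Var}\nu_1=2\mathbb P(\nu_1=0)$, and the $U_b$ are deterministic.

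Finally consider conditioned i.i.d. copies of a variable $\xi$. By the local limit theorem, any $\lceil N/2\rceil$ coordinates of $\nu$ have a bounded density with respect to their unconditioned law, and $\mathbb P(\nu_1=0)\to\mathbb P(\xi=0)>0$. Thus $\operatorname{Var}\nu_1$ is bounded above and below. Splitting $U_b$ into two halves gives
$$\mathbb E|U_b-\mathbb EU_b|^4\le C\big(N\,\mathbb E(\xi\wedge N)^4+N^2\big)=o(N^3),$$
which is (2) with $p=4$. $\square$

## 4 Proof of Theorem 2

Let $\mathcal E$ be generated by the weights, and put $\omega(x)=x^2\mathbb P(X>x)V(x)$. The function $V$ is slowly varying if and only if $x^2\mathbb P(X>x)/V(x)\to0$ [F71, Section VIII.9]. In particular, (1) implies slow variation.

*Step 1: general estimates.* Fix $x_0\ge1$ with $V(x_0)>0$, and put $S=X_2+\dots+X_N$. Then $\mathbb P(S<N/2)\le Ce^{-N/C}$ and $\mathbb P(S\le2N)\ge1/2$. The first bound gives
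$$c=N\mathbb EW_1^2\le CN\,\mathbb E[1\wedge(X/N)^2]=C\big(V(N)/N+N\mathbb P(X>N)\big).\tag{18}$$

On $\{X_1\le x_0N/n,\ S\le2N\}$ we have $W_1\ge w:=X_1/((2+x_0)N)$ and $w\le1/n$. Parent 1 then has at least two sampled children with conditional probability at least $\binom n2w^2/e$. Consequently
$$m(n)\ge\frac{n^2V(x_0N/n)}{CN},\qquad\text{and in particular}\qquad c\ge\frac{V(N/2)}{CN}.\tag{19}$$

*Step 2: slow variation implies (K) and (H1).* In Steps 2–4 we assume that $V$ is slowly varying. Then $c\asymp V(N)/N$ and $\mathbb P(X>x)\le x^{-2+o(1)}$. Since
$$\mathbb E[X^3;X\le N]\le\varepsilon NV(N)+N\big(V(N)-V(\varepsilon N)\big),$$
the argument for (18) gives $d_N=N\mathbb EW_1^3=o(c)$. This is (K); for regularly varying tails see [HM22].

By (19) and Potter's bound [BGT87, Theorem 1.5.6],
$$m(n)\ge cn^{19/10}/C\qquad\text{and}\qquad n\tau(n)\le CV(N).\tag{20}$$

For $x\in[0,\infty)^N$ put
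$$H_n(x)=\sum_i\big(1-(1-w_i)^n\big),\qquad w_i=\frac{x_i}{\max\{x_1+\dots+x_N,\,N/2\}}.$$
Then $0\le H_n\le n$, and $\bar F(n)=H_n(X_1,\dots,X_N)$ on $\{S\ge N/2\}$. Where $\sum_jx_j>N/2$,
$$\partial_iH_n=\frac n{\sum_jx_j}\Big((1-w_i)^{n-1}-\sum_jw_j(1-w_j)^{n-1}\Big).$$
Where $\sum_jx_j<N/2$, we have $\partial_iH_n=\frac{2n}N(1-w_i)^{n-1}$. So $H_n$ is $\frac{2n}N$-Lipschitz in each coordinate. The Efron–Stein inequality gives
$$\operatorname{Var}\bar F(n)\le Cn^2N\,\mathbb E[1\wedge(X/N)^2]\le Ccn^2.\tag{21}$$
With Lemma 2, (H1) holds for $\alpha=19/10$ and $\kappa=13/5$. Theorem 1(a) now proves the last assertion of Theorem 2.

*Step 3: condition (1) is sufficient.* Let $\tilde X_i=X_i\wedge N^{4/5}$. The Doob martingale of $H_n(\tilde X)/n$ has increments bounded by $2N^{-1/5}$ and predictable quadratic variation at most $N^{-1+o(1)}$. By Freedman's inequality,
$$\mathbb P\big(|H_n(\tilde X)-\mathbb EH_n(\tilde X)|>nN^{-1/6}\text{ for some }n\big)\le2N\exp(-N^{1/30}/C).$$
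By the Lipschitz bound,
$$|\mathbb EH_n(\tilde X)-f(n)|\le2n\,\mathbb E(X-N^{4/5})_++Cne^{-N/C}\le nN^{-4/5+o(1)}.$$
The probability that two weights exceed $N^{4/5}$ is at most $N^{-6/5+o(1)}$. Using the Lipschitz bound once more, together with (20), we find a constant $C_2\ge1/V(x_0)$ such that
$$\max_nZ(n)\le C_2V(N)\Big(\frac{\max_iX_i}N+N^{-1/6}\Big)$$
outside an event of probability $o(1/N)=o(c)$.

For $N^{-1/7}\le x\le1$ put $y=xN/(2C_2V(N))$. Then $y\le N$, and $y\to\infty$ uniformly in $x$. We obtain
$$\mathbb P(\max_nZ(n)>x)\le N\mathbb P(X>y)+o(c)\le Cc\,\frac{\omega(y)}{x^2}\,\frac{V(N)}{V(y)}+o(c).\tag{22}$$

For $z\ge x_0$ we have $V(2z)-V(z)\le4\omega(z)/V(z)\le C$. Hence
$$V(N)\le V(y)+C\log(2N/y)\le V(y)+C+C\log V(N)+C\log(1/x),$$
which implies $V(N)\le CV(y)/x$. Under (1), the right side of (22) is therefore $o(c)x^{-3}$, uniformly in $x$. For $x<N^{-1/7}$ the trivial bound $1\le Ccx^{-7}$ suffices. So (H2) and (H3) hold, and Theorem 1(b) gives convergence in $\mathbb D$.

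*Step 4: necessity when $V$ is slowly varying.* Suppose that $\omega(y)\ge\omega_0>0$ along a sequence $y\to\infty$. Then $\mathbb EX^2=\infty$. For each such $y$, let $N$ be the largest integer with $N\le yV(N)$. Then
$$N\sim yV(N),\qquad y=o(N),\qquad y=N^{1-o(1)},\qquad c\asymp1/y.$$
Moreover, $N\mathbb P(X>y)\to0$, while
$$N\mathbb P(X>y)\ge\frac{N\omega_0}{y^2V(N)}\ge c/C.\tag{23}$$

Put $H^0=\sum_{i\ge2}(1-(1-X_i/S)^N)$. By (21) and the Lipschitz bound, $|H^0-f(N)|\le N^{2/3}$ with probability tending to 1. If $X_1>y$, concavity of $w\mapsto1-(1-w)^N$ gives
$$\bar F(N)\le1+H^0-\frac{Ny}{S(S+y)}\sum_{i\ge2}X_i\Big(1-\frac{X_i}S\Big)^{N-1}.$$
By the law of large numbers, the subtracted term divided by $y$ converges in probability to $\mathbb E[Xe^{-X}]>0$.

So there is an event $\mathcal B$, depending only on $X_2,\dots,X_N$ and of probability tending to 1, with two properties. On $\mathcal B$ we have $\max_{i\ge2}X_i\le y$. On $\mathcal B\cap\{X_1>y\}$ we have
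$$Z(N)\ge c\,(f(N)-\bar F(N))\ge cy/C\ge\varepsilon$$
for a fixed $\varepsilon>0$.

The corresponding events for the $N$ possible positions of the large weight are disjoint. By (23), $\mathbb P(Z(N)\ge\varepsilon)\ge c/C$. As $v_0=N$, (H3) fails, and Theorem 1(c) rules out tightness.

*Step 5: necessity when $V$ is not slowly varying.* In this case $\mathbb EX^2=\infty$, and $N^2\mathbb P(X>N)\ge V(N)/C$ along a subsequence. By (18), (19) and $\mathbb EX<\infty$, along this subsequence
$$c\le CN\mathbb P(X>N)\to0\qquad\text{and}\qquad Nc\to\infty.$$

By the law of large numbers and Azuma's inequality, $F(N)/N\to\theta_1:=1-\mathbb Ee^{-X}$ in probability. Given $X_1>N$, we have $W_i\le X_i/(S+N)$ for $i\ge2$. The same argument then gives $F(N)/N\le\theta_2+o(1)$ in probability, where $\theta_2:=1-\mathbb Ee^{-X/2}<\theta_1$.

Choose integers $n_2<n_1$ such that $n_1/N$ and $n_2/N$ have distinct limits in $(\theta_2,\theta_1)$. Then $\mathbb P(F(N)\ge n_1)\to1$. As in Step 4, $\mathbb P(F(N)\le n_2)\ge\theta c$ for some $\theta>0$.

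Suppose that $(L_{[\cdot]}-b_N)$ were tight in $\mathbb D$. The function $L_{g-1}(\cdot)$ is increasing, and
$$L_g=cN+L_{g-1}(F_g(N)),\qquad L_{g-1}(n_1)-L_{g-1}(n_2)\ge c(n_1-n_2)\to\infty.$$
Tightness of $L_0-b_N$ therefore forces $cN+L_{-1}(n_2)-b_N\to-\infty$ in probability.

Using independent coins, choose events $\Omega_g\subset\{F_g(N)\le n_2\}$ of probability $\theta c$. Each $\Omega_g$ is independent of $L_{g-1}(\cdot)$. So for every $x$,
$$\mathbb P\Big(\min_{1\le g\le1/c}L_g-b_N<-x\Big)\ge1-(1-\theta c)^{\lfloor1/c\rfloor}-\theta\,\mathbb P\big(cN+L_{-1}(n_2)-b_N\ge-x\big).$$
The right side tends to $1-e^{-\theta}$, whatever the value of $x$. This contradicts tightness. $\square$
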